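\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{conj}[pro]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[pro]{Definition}
\newtheorem{ex}[pro]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\frt}{\mathfrak t}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\bfi}{\mathbf i}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ovl}{\overline}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title[Positivity of Littlewood--Richardson Coefficients]
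{Positivity of Littlewood--Richardson Coefficients and
Weights of Demazure Modules for Kac--Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that positivity of tensor product multiplicities is NP-hard
for the Kac--Moody algebras generated by their Chevalley generators.
Hence a conjecture of Mulmuley and Sohoni fails for these algebras
unless ${\rm P}={\rm NP}$. This result uses singular Cartan matrices.
For nonsingular ones we prove that recognizing the weights of a Demazure
module is NP-complete, and that positivity of the refined
Littlewood--Richardson coefficients is NP-hard.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Crystal bases and Littelmann paths give combinatorial rules for the
multiplicities in a tensor product
\[
V(\lm)\otimes V(\mu)\cong\bigoplus_\nu V(\nu)^{\oplus c_{\lm\mu}^\nu}
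\]
of integrable highest weight modules over any symmetrizable Kac--Moody
algebra. These rules do not tell us quickly whether a given multiplicity
vanishes. For type $A_n$ computing $c_{\lm\mu}^\nu$ is $\#$P-complete
(\cite{Na}), but its positivity can be decided in polynomial time
(\cite{DM,MS}), because the saturation theorem of Knutson and Tao
(\cite{KT}) reduces the question to linear programming.
Mulmuley and Sohoni expected the same in general.

\begin{conj}[{\cite[Conjecture 2]{MS}}]\label{conj}
For symmetrizable Kac--Moody algebras, positivity of $c_{\lm\mu}^\nu$ can be
decided in time polynomial in the size of the Cartan matrix and the bit
lengths of $\lm,\mu,\nu$.
\end{conj}

For finite type, Mulmuley and Narayanan (\cite{MN}) derived this from
a positivity conjecture of De Loera and McAllister (\cite{DM}), and the
saturation theorem for type $D_n$ has recently been proved in \cite{OA}.
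For infinite type, the saturated tensor cone is studied in \cite{BK,R} and
special components are constructed in \cite{BP,JK}. We know of no earlier
hardness result for the positivity of these multiplicities. For Kronecker
coefficients the analogous problem is NP-hard (\cite{IMW}).

When the Cartan matrix $A$ is singular, two Lie algebras are called the
Kac--Moody algebra of $A$, and the statement of the conjecture does not
choose between them. One is the algebra $\g'$ generated by the Chevalley
generators, for which a highest weight is a list of Dynkin labels.
The other is its extension $\g$, whose Cartan subalgebra is enlarged to make
the simple roots linearly independent. They coincide if $A$ is nonsingular.
We write $\ovl c_{\lm\mu}^{\,\nu}$ and $c_{\lm\mu}^\nu$ for the
multiplicities over $\g'$ and $\g$ respectively.

Our first result (Theorem \ref{thm-hard}) is that
\begin{center}
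{\it deciding whether $\ovl c_{\lm\mu}^{\,\nu}>0$ is NP-hard,}
\end{center}
already for simply-laced $A$ and Dynkin labels at most $6$.
Thus Conjecture \ref{conj} is false for $\g'$ unless ${\rm P}={\rm NP}$.
In our instances all multiplicities are finite, $\nu$ lies below
$\lm+\mu$ in the dominance order, and the usual necessary conditions on
weights are satisfied. We also show that the number of Hamiltonian paths
between two vertices of any connected graph is a multiplicity in the tensor
product of two fundamental modules (Theorem \ref{thm-ham}).

Our second result does not depend on the convention. It concerns the Demazure
module $V_w(\lm)$. Its weights are all the points of its weight polytope
which are congruent to $\lm$ modulo the root lattice, for type $A_n$ by
\cite{FMS} and for the classical types, $F_4$ and $G_2$ by \cite{BJK}.
For general $A$ the complexity of recognizing them changes
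at an exact threshold (Theorems \ref{thm-two} and \ref{thm-three}).
The problem is in P if every letter occurs at most twice in the given
reduced word for $w$. It is NP-complete if three occurrences are allowed,
even for nonsingular simply-laced $A$. It follows that positivity of the
refined coefficients $c_{\lm\mu}^\nu(w)$, which arise from Kostant--Kumar
modules (\cite{GRV,KRV}), is NP-hard for nonsingular $A$.

We do not decide Conjecture \ref{conj} for the unrefined coefficients of
$\g$. In particular, we leave it open for nonsingular Cartan matrices.

The paper is arranged as follows. Sect.\,2 fixes the notations.
In Sect.\,3 we express certain multiplicities as numbers of acyclic
orientations. In Sect.\,4 we attach singular Cartan matrices to graphs, and
in Sect.\,5 we use them to prove the results on $\g'$. In Sect.\,6 the
weights of Demazure modules are described by linear inequalities, and
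Sect.\,7 treats their complexity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries and Notations}

\subsection{Kac--Moody algebras}
Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix.
Its {\it diagram} $\Gamma$ is the graph on $I$ in which $i\ne j$ are joined
if $a_{ij}\ne0$. We call $A$ {\it simply-laced} if $a_{ij}\in\{0,-1\}$ for
$i\ne j$. Let $\g=\frn_-\oplus\frt\oplus\frn_+$ be the Kac--Moody algebra of
$A$ as in \cite{Kac}, with Chevalley generators $e_i,f_i$, simple coroots
$h_i$ and linearly independent simple roots $\al_i$, so that
$\lan h_i,\al_j\ran=a_{ij}$. Set $\frb=\frt\oplus\frn_+$ and
$Q_+=\sum_i\Z_{\geq0}\al_i$. For $\xi\in\frt^*$ put
\[
\xi_i=\lan h_i,\xi\ran,\qquad \ovl\xi=(\xi_i)_{i\in I}.
\]
Let $P_+$ be the set of $\lm$ with $\ovl\lm\in\Z_{\geq0}^I$. We choose
fundamental weights $\Lm_i$ and set $\rho=\sum_i\Lm_i$.

Let $U=U(\frn_-)$, and let $U_\beta$ be its weight space of weight $-\beta$.
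For $\lm\in P_+$ let $V(\lm)$ be the irreducible module of highest weight
$\lm$. We use the following facts.

\begin{thm}[{\cite[Theorem 9.11, Corollaries 10.4 and 10.7]{Kac}}]
\label{thm-kac}\
\begin{enumerate}
\item The algebra $U$ is presented by the generators $f_i$ and the relations
$({\rm ad}f_i)^{1-a_{ij}}f_j=0$ $(i\ne j)$.
\item As a $U$-module, $V(\lm)\cong U/\sum_iUf_i^{\lm_i+1}$.
\item For $\lm,\mu\in P_+$, the module $V(\lm)\otimes V(\mu)$ is a direct sum
of modules $V(\nu)$ with $\nu\in P_+$.
\end{enumerate}
\end{thm}

The multiplicities in (iii) are the $c_{\lm\mu}^\nu$. We put
$c_{\lm\mu}^\nu=0$ for $\nu\notin P_+$.
Let $\g'=[\g,\g]$ be the subalgebra generated by the $e_i$ and $f_i$.
The module $V(\lm)$ stays irreducible over $\g'$, and two such restrictions
are isomorphic exactly when the labels $\ovl\lm$ agree. Hence the
multiplicity of $V(\nu)$ in $V(\lm)\otimes V(\mu)$ over $\g'$ is
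\begin{equation}\label{cbar}
\ovl c_{\lm\mu}^{\,\nu}
=\sum_{\beta\in Q(\ovl\lm+\ovl\mu-\ovl\nu)}c_{\lm\mu}^{\lm+\mu-\beta},
\qquad\text{where}\quad Q(b)=\{\beta\in Q_+\mid\ovl\beta=b\}.
\end{equation}
It depends only on $\ovl\lm,\ovl\mu,\ovl\nu$.

\subsection{Splitting of triple systems}\label{sub-split}
A {\it triple system} $(X,\cC)$ is a finite set $X$ with a family $\cC$ of
three-element subsets whose union is $X$. A {\it splitting} is a map
$\sigma:X\to\{0,1\}$ which is non-constant on every $C\in\cC$.

\begin{thm}[\cite{Lo}; {\cite[Problem SP4]{GJ}}]\label{thm-split}
It is NP-complete to decide whether a triple system has a splitting.
\end{thm}

\noindent{\sl Remark.}
The formulation in \cite{GJ} also allows sets $\{a,b\}$ of size two. Such a
set can be replaced by $\{a,b,p\}$, $\{a,b,q\}$, $\{a,b,r\}$, $\{p,q,r\}$
with new elements $p,q,r$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
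\section{Tensor Product Multiplicities and Acyclic Orientations}

\subsection{A formula for the multiplicities}
The next lemma is a form of the formula of Parthasarathy, Ranga Rao and
Varadarajan (\cite{PRV}; see \cite{JK} for Kac--Moody algebras).

\begin{lem}\label{lem-prv}
For $\lm,\mu\in P_+$ and $\beta\in Q_+$, the multiplicity
$c_{\lm\mu}^{\lm+\mu-\beta}$ is the dimension of the image of $U_\beta$ in
\begin{equation}\label{quot}
U\Big/\Big(\sum_if_i^{\lm_i+1}U+\sum_iUf_i^{\mu_i+1}\Big).
\end{equation}
\end{lem}

\begin{proof}
The space $V(\nu)/\frn_-V(\nu)$ is one-dimensional of weight $\nu$.
By Theorem \ref{thm-kac}(iii), $c_{\lm\mu}^\nu$ is therefore the dimension of
the weight $\nu$ part of the $\frn_-$-coinvariants of $V(\lm)\otimes V(\mu)$.
Make $V(\lm)$ a right $U$-module by the antipode. Then these coinvariants are
$V(\lm)\otimes_UV(\mu)$. By Theorem \ref{thm-kac}(ii), the right module
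$V(\lm)$ is $U/\sum_if_i^{\lm_i+1}U$, and the tensor product over $U$ is
\eqref{quot}.
\end{proof}

The {\it support} of $\beta=\sum_im_i\al_i\in Q_+$ is the full subgraph of
$\Gamma$ on $\{i\mid m_i>0\}$.

\begin{lem}\label{lem-conn}
If $c_{\lm\mu}^{\lm+\mu-\beta}>0$, then every connected component of the
support of $\beta$ contains a vertex $j$ with $\mu_j>0$.
\end{lem}

\begin{proof}
Let $J$ be a component on which all $\mu_j$ vanish. In a monomial in
$U_\beta$ the letters $f_j$ $(j\in J)$ commute with all other letters, so they
can be moved to the right end. Hence $U_\beta\subset\sum_{j\in J}Uf_j$, which
maps to zero in \eqref{quot}.
\end{proof}

\subsection{Sums of distinct simple roots}
For $J\subset I$ let $\Gamma_J$ be the full subgraph on $J$, and set
$\beta_J=\sum_{j\in J}\al_j$. For related uses of such weights see
\cite{BP,VV}. An isolated vertex counts both as a source and as a sink.

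\begin{pro}\label{pro-acyc}
Let $\lm,\mu\in P_+$, $S=\{i\mid\lm_i>0\}$ and $T=\{i\mid\mu_i>0\}$.
\begin{enumerate}
\item $c_{\lm\mu}^{\lm+\mu-\beta_J}$ is the number of acyclic orientations of
$\Gamma_J$ with all sources in $S$ and all sinks in $T$.
\item If every connected component of $\Gamma_J$ meets $T$, then
$\mu-\beta_J$ is a weight of $V(\mu)$.
\end{enumerate}
\end{pro}

\begin{proof}
The monomials in $U_{\beta_J}$ correspond to the linear orders on $J$.
A linear order gives an acyclic orientation, by directing each edge from the
earlier end to the later end, and every acyclic orientation arises so.
Two orders give the same orientation exactly when they are connected by
exchanges of consecutive letters which are not joined in $\Gamma$
(\cite{CF}). Among the relations in Theorem \ref{thm-kac}(i), only the
relations $f_if_j=f_jf_i$ $(a_{ij}=0)$ have no repeated letter.
Hence $U_{\beta_J}$ has a basis $\{f_O\}$ indexed by the acyclic orientations
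$O$ of $\Gamma_J$.

The subspace $f_iU\cap U_{\beta_J}$ is spanned by the $f_O$ such that $i$ is
a source of $O$. Likewise $Uf_i\cap U_{\beta_J}$ is spanned by those such that
$i$ is a sink. For $m\geq2$ the spaces $f_i^mU$ and $Uf_i^m$ have zero
intersection with $U_{\beta_J}$. Now (i) follows from Lemma \ref{lem-prv}.

In the same way, Theorem \ref{thm-kac}(ii) shows that
$\dim V(\mu)_{\mu-\beta_J}$ is the number of acyclic orientations with all
sinks in $T$. Under the assumption of (ii), order $J$ by weakly decreasing
distance from $J\cap T$ in $\Gamma_J$. Every vertex outside $T$ then has a
later neighbour, which proves (ii).
\end{proof}

Fix $S$ and $T$. We call $J\subset I$ {\it good} if it has a linear order in
which every vertex outside $S$ has an earlier neighbour in $J$, and every
vertex outside $T$ has a later neighbour in $J$. By Proposition
\ref{pro-acyc}(i),
\begin{equation}\label{good}
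c_{\lm\mu}^{\lm+\mu-\beta_J}>0\quad\Longleftrightarrow\quad J\text{ is good.}
\end{equation}
The following step is familiar from the construction of $st$-numberings
(\cite{LEC}).

\begin{lem}\label{lem-ear}
Let $J$ be good. Let $j_0,j_1,\dots,j_k$ be a path in $\Gamma$ with distinct
vertices, such that $j_0,j_k\in J$ and $j_1,\dots,j_{k-1}\notin J$. Then
$J\cup\{j_1,\dots,j_{k-1}\}$ is good.
\end{lem}

\begin{proof}
Reversing the path if necessary, we may assume that $j_0$ precedes $j_k$.
Insert $j_1,\dots,j_{k-1}$ in this order directly after $j_0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cartan Matrices Attached to Graphs}

The sum in \eqref{cbar} runs over lattice points in a translate of the kernel
of $A$. We now arrange that these points correspond to choices of edges in a
graph.

\begin{df}\label{def-datum}
A {\it graph datum} $(H,E,d)$ consists of a finite simple graph $H$ with
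vertex set $Y$, a set $E$ of two-element subsets of $Y$ whose union is $Y$,
and a map $d:Y\to\Z_{\geq0}$. A {\it selection} is a vector
$x\in\Z_{\geq0}^E$ such that
\[
\sum_{e\ni u}x_e=d(u)\qquad(u\in Y).
\]
\end{df}

The elements of $E$ may or may not be edges of $H$. To a graph datum we attach
the simply-laced Cartan matrix $A$ with the index set
\[
I=Y\sqcup E\sqcup\{(e,u)\mid u\in e\in E\}
\]
and the following diagram. It contains the edges of $H$. For every
$e=\{u,v\}\in E$ it contains a triangle on the vertices $e,(e,u),(e,v)$,
an edge between $u$ and $(e,u)$, and an edge between $v$ and $(e,v)$.
There are no other edges. Each of these triangles is of type $A_2^{(1)}$,
with the null root
\[
\delta_e=\al_e+\al_{(e,u)}+\al_{(e,v)}.
\]
Define $b\in\Z^I$ by
\begin{equation}\label{def-b}
b_u=2-\deg_H(u)-d(u),\qquad b_{(e,u)}=-1,\qquad b_e=0.
\end{equation}

\begin{pro}\label{pro-sel}\
\begin{enumerate}
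\item The set $Q(b)$ consists of the elements
\[
\beta(x)=\sum_{u\in Y}\al_u+\sum_{e\in E}x_e\delta_e,
\]
where $x$ runs over the selections.
\item The set $Q(b')$ is finite for every $b'\in\Z^I$. In particular, all
multiplicities $\ovl c_{\lm\mu}^{\,\nu}$ are finite.
\end{enumerate}
\end{pro}

\begin{proof}
Let $\beta=\sum_im_i\al_i\in Q_+$. For $e=\{u,v\}\in E$ we have
\begin{align}
\lan h_e+h_{(e,u)}+h_{(e,v)},\beta\ran&=-m_u-m_v,\label{eq1}\\
\lan h_{(e,u)}-h_e,\beta\ran&=3(m_{(e,u)}-m_e)-m_u,\label{eq2}
\end{align}
and for $u\in Y$ we have
\begin{equation}\label{eq3}
\lan h_u,\beta\ran=2m_u-\sum_{u'}m_{u'}-\sum_{e\ni u}m_{(e,u)},
\end{equation}
where $u'$ runs over the neighbours of $u$ in $H$.

(i) Suppose $\ovl\beta=b$. Then \eqref{eq1} gives $m_u+m_v=2$, and
\eqref{eq2} gives $m_u\equiv m_v\equiv1\pmod 3$. Since $E$ covers $Y$, we get
$m_u=1$ for all $u\in Y$. Now \eqref{eq2} gives $m_{(e,u)}=m_e$, and
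\eqref{eq3} says that $x_e=m_e$ is a selection. Conversely, for a selection
$x$ we have $\lan h_e,\beta(x)\ran=0$ and $\lan h_{(e,u)},\beta(x)\ran=-1$,
while $\lan h_u,\beta(x)\ran=b_u$ by \eqref{eq3}.

(ii) If $\ovl\beta=0$, then \eqref{eq1}, \eqref{eq3} and \eqref{eq2} show in
turn that all $m_u$, all $m_{(e,u)}$ and all $m_e$ vanish. Thus $Q(0)=\{0\}$,
and no two distinct elements of $Q(b')$ are comparable coordinatewise. By
Dickson's lemma such a subset of $\Z_{\geq0}^I$ is finite.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positivity of $\ovl c_{\lm\mu}^{\,\nu}$}

\subsection{Main theorems}
By Lemma \ref{lem-prv} and Theorem \ref{thm-kac}(ii), a term of \eqref{cbar}
can be positive only if $\lm-\beta$ is a weight of $V(\lm)$ and $\mu-\beta$
is a weight of $V(\mu)$. The problem stays hard when every term passes these
tests.

\begin{thm}\label{thm-hard}
Given $A$, $\ovl\lm$, $\ovl\mu$ and $\ovl\nu$, it is NP-hard to decide whether
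$\ovl c_{\lm\mu}^{\,\nu}>0$. This holds even for the instances which satisfy
all of the following.
\begin{enumerate}
\item $A$ is simply-laced, $\ovl\lm=\ovl\mu\in\{0,1\}^I$ and
$\ovl\nu\in\{0,1,\dots,6\}^I$.
\item The set $Q(\ovl\lm+\ovl\mu-\ovl\nu)$ is finite and non-empty.
\item For every $\beta$ in this set, $\lm-\beta$ is a weight of $V(\lm)$ and
$\mu-\beta$ is a weight of $V(\mu)$.
\end{enumerate}
\end{thm}

\begin{cor}
If ${\rm P}\ne{\rm NP}$, then Conjecture \ref{conj} is false for the
algebras $\g'$.
\end{cor}

The second theorem gives an exact value. It shows that positivity is NP-hard
also for tensor products of fundamental modules, since the existence of a
Hamiltonian path with given ends is NP-complete (\cite[Problem GT39]{GJ}).

\begin{thm}\label{thm-ham}
Let $G=(Y,E)$ be a finite connected simple graph and let $s\ne t$ be two of
its vertices. Let $H$ be the graph on $Y$ without edges. Put $d(s)=d(t)=1$,
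and $d(u)=2$ for $u\ne s,t$. Then, for the Cartan matrix of $(H,E,d)$ and
\[
\nu=\sum_{u\in e\in E}\Lm_{(e,u)},
\]
the multiplicity $\ovl c_{\Lm_s\Lm_t}^{\,\nu}$ is the number of Hamiltonian
paths from $s$ to $t$ in $G$.
\end{thm}

\subsection{Proof of Theorem \ref{thm-hard}}
Let $(X,\cC)$ be a triple system. We construct a graph datum in which some
vertices are {\it marked} and the others are called {\it ports}. Each port
belongs to one of the symbols $C^+,C^-$ $(C\in\cC)$.

For $a\in X$, let $C_0,\dots,C_{k-1}$ be the triples containing $a$. Take a
cycle $Z_a$ with the vertices $a_p$ $(p\in\Z/6k\Z)$ and the edges
$\{a_p,a_{p+1}\}$. For $0\leq j<k$ we declare that
\[
\begin{array}{ll}
a_{6j},\ a_{6j+1}&\text{are ports of }C_j^+,\\
a_{6j+3},\ a_{6j+4}&\text{are ports of }C_j^-,\\
a_{6j+2},\ a_{6j+5}&\text{are marked.}
\end{array}
\]
Each symbol $K=C^\pm$ then has six ports. Add one more marked vertex $o_K$
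for each $K$. Let $Y$ be the set of all these vertices, and define $(H,E,d)$
as follows.
\begin{itemize}
\item For each $K$, the graph $H$ contains the complete graph on $o_K$ and
the six ports of $K$. It has no other edges.
\item The set $E$ consists of the edges of the cycles $Z_a$ and, for each
$K$, one pair formed by $o_K$ and a port of $K$.
\item We put $d(o_K)=0$, and $d(u)=1$ for the vertices $u$ of the cycles.
\end{itemize}
The pairs containing $o_K$ serve only to make $E$ cover $Y$.

Let $A$ and $b$ be as in Sect.\,4. Let $S$ be the set of marked vertices, and
put
\[
\lm=\mu=\sum_{u\in S}\Lm_u,\qquad \ovl\nu=\ovl\lm+\ovl\mu-b.
\]
By \eqref{def-b}, the label of $\nu$ is $6$ at $o_K$, $5$ at a port, $1$ at a
marked vertex of a cycle, $1$ at $(e,u)$ and $0$ at $e$. Thus (i) holds, and
the instance is constructed in polynomial time.

A selection vanishes on the pairs containing $o_K$, and on each even cycle
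$Z_a$ it is the indicator function of one of the two perfect matchings.
Hence the selections correspond to the maps $\sigma:X\to\{0,1\}$, where
$\sigma$ selects $\{a_p,a_{p+1}\}$ if and only if
$p\equiv\sigma(a)\pmod2$. By Proposition \ref{pro-sel},
\[
Q(b)=\{\beta_{J(\sigma)}\mid\sigma:X\to\{0,1\}\},
\]
where $J(\sigma)$ consists of $Y$ and the triangles of the selected pairs.
This proves (ii). In $\Gamma_{J(\sigma)}$ every such triangle is attached to
$Y$, and every port is joined to a marked vertex. So every component meets
$S$, and Proposition \ref{pro-acyc}(ii) gives (iii).

By \eqref{cbar}, \eqref{good} and Theorem \ref{thm-split}, the theorem now
follows from the next lemma, in which $T=S$.

\begin{lem}
The set $J(\sigma)$ is good if and only if $\sigma$ is a splitting.
\end{lem}

\begin{proof}
Let $a\in C$. If $\sigma(a)=0$, the two ports of $C^+$ on $Z_a$ are matched
with each other, and the two ports of $C^-$ on $Z_a$ are matched with marked
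vertices. If $\sigma(a)=1$, the roles of $C^+$ and $C^-$ are exchanged.

Suppose that $\sigma$ is constant on some $C$. Then for one of the symbols
$K=C^\pm$, the six ports are matched among themselves. These ports, the three
triangles between them and $o_K$ form a connected component of
$\Gamma_{J(\sigma)}$ whose only marked vertex is $o_K$. In any linear order,
the first and the last vertex of this component are distinct. One of them is
not marked, so $J(\sigma)$ is not good.

Suppose that $\sigma$ is a splitting. Then every $K$ has a port $p_K$ which
lies in a selected pair $e_K=\{p_K,u_K\}$, where $u_K$ is a marked vertex of
a cycle. The pairs $e_K$ are distinct, since each contains just one port.
The set $S$ is good with any order. Apply Lemma \ref{lem-ear} to the following
paths, in the order listed.
\begin{enumerate}
\item[(a)] For each $K$, the path $o_K,\ p_K,\ (e_K,p_K),\ (e_K,u_K),\ u_K$.
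\item[(b)] For each $K$ and each port $q\ne p_K$ of $K$, the path
$o_K,\ q,\ p_K$.
\item[(c)] For each selected pair $e=\{u,v\}$ other than the $e_K$, the path
$u,\ (e,u),\ (e,v),\ v$.
\item[(d)] For each selected pair $e=\{u,v\}$, the path $(e,u),\ e,\ (e,v)$.
\end{enumerate}
At each step the two ends are distinct and already present, and the inner
vertices are new. The resulting set is $J(\sigma)$.
\end{proof}

This completes the proof of Theorem \ref{thm-hard}.\qed

\subsection{Proof of Theorem \ref{thm-ham}}
By \eqref{def-b} we have $\ovl\Lm_s+\ovl\Lm_t-\ovl\nu=b$. Hence
\eqref{cbar} and Proposition \ref{pro-sel} give
\[
\ovl c_{\Lm_s\Lm_t}^{\,\nu}=\sum_xc_{\Lm_s\Lm_t}^{\Lm_s+\Lm_t-\beta(x)},
\]
where $x$ runs over the selections. Suppose that the term of $x$ is positive.
By Lemma \ref{lem-conn} the support of $\beta(x)$ is connected. So the edges
with $x_e>0$ form a connected spanning subgraph of $G$. On the other hand,
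\[
\sum_ex_e=\frac12\sum_ud(u)=|Y|-1.
\]
Therefore $x$ is the indicator function of a spanning tree. Its degrees are
the $d(u)$, so it is a Hamiltonian path from $s$ to $t$.

Conversely, let $x$ be the indicator function of such a path. Then
$\beta(x)=\beta_J$, where $\Gamma_J$ is a chain of edges and triangles leading
from $s$ to $t$. For each step $e=\{u,v\}$ of the path, from $u$ to $v$, put
\[
u\to(e,u)\to(e,v)\to v,\qquad (e,u)\to e\to(e,v).
\]
This orientation is acyclic, with the only source $s$ and the only sink $t$.
In any orientation with these properties, each edge extends backwards and
forwards to a directed path from $s$ to $t$. Such a path has no repeated
vertex, so it traverses the edge in the direction just displayed. Hence the
orientation is unique, and the term of $x$ equals $1$ by Proposition
\ref{pro-acyc}(i).\qed

\medskip\noindent{\sl Remark.}
Both proofs need the sum in \eqref{cbar}, because positivity of a single
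$c_{\lm\mu}^{\lm+\mu-\beta_J}$ is easy to decide. Add to $\Gamma_J$ two new
adjacent vertices, the first joined to $S\cap J$ and the second to $T\cap J$.
By the theorem on $st$-numberings (\cite{LEC}), a non-empty $J$ is good if
and only if the resulting graph is $2$-connected.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Explicit Form of the Weights of Demazure Modules}

\subsection{Demazure crystals}
Let $W=\lan s_i\mid i\in I\ran$ be the Weyl group. For $w\in W$ and
$\lm\in P_+$, the Demazure module $V_w(\lm)$ is the $\frb$-submodule of
$V(\lm)$ generated by a non-zero vector of weight $w\lm$. Let $B(\lm)$ be the
crystal of $V(\lm)$, with the highest element $u_\lm$, the operators
$\tilde e_i,\tilde f_i$ and the string lengths $\varepsilon_i,\varphi_i$.
Recall that $\varphi_i(b)-\varepsilon_i(b)=\lan h_i,\wt b\ran$.

\begin{thm}[{\cite[Sect.\,3]{Ka}}]\label{thm-dem}
There are subsets $B_w(\lm)\subset B(\lm)$ with the following properties.
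\begin{enumerate}
\item The character of $V_w(\lm)$ is $\sum_{b\in B_w(\lm)}e^{\wt b}$.
\item $B_1(\lm)=\{u_\lm\}$, and if $\ell(s_iw)>\ell(w)$, then
$B_{s_iw}(\lm)=\bigcup_{m\geq0}\tilde f_i^{\,m}B_w(\lm)\setminus\{0\}$.
\item $\tilde e_iB_w(\lm)\subset B_w(\lm)\sqcup\{0\}$ for all $i\in I$.
\end{enumerate}
\end{thm}

\subsection{Inequalities}
Let $\bfi=(i_1,\dots,i_L)$ be a word such that $w=s_{i_L}\cdots s_{i_1}$ is a
reduced expression. For $\beta\in Q_+$ let $\Delta_\bfi(\lm,\beta)$ be the set
of $(t_1,\dots,t_L)\in\R^L$ such that $\sum_kt_k\al_{i_k}=\beta$ and
\begin{equation}\label{ineq}
0\leq t_k\leq\lm_{i_k}-\sum_{l<k}a_{i_ki_l}t_l\qquad(1\leq k\leq L).
\end{equation}
These inequalities occur in the twisted cubes of \cite{GK} and in the string
polytopes of \cite{Li}. We need only the following simple consequence of
Theorem \ref{thm-dem}.

\begin{pro}\label{pro-wt}
The element $\lm-\beta$ is a weight of $V_w(\lm)$ if and only if
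$\Delta_\bfi(\lm,\beta)$ contains an integer point.
\end{pro}

\begin{proof}
By induction on $L$, it suffices to show that if $\ell(s_iw)>\ell(w)$, then
\[
\wt B_{s_iw}(\lm)=\{\xi-t\al_i\mid\xi\in\wt B_w(\lm),\ t\in\Z,\
0\leq t\leq\lan h_i,\xi\ran\}.
\]
Let $b\in B_w(\lm)$ have weight $\xi$. Since
$\varphi_i(b)\geq\lan h_i,\xi\ran$, we have $\tilde f_i^{\,t}b\ne0$ for
$0\leq t\leq\lan h_i,\xi\ran$. This gives the inclusion $\supset$.
By Theorem \ref{thm-dem}(ii) and (iii), every element of $B_{s_iw}(\lm)$ can
be written as $\tilde f_i^{\,t}b$ with $b\in B_w(\lm)$ and
$\varepsilon_i(b)=0$. Then $0\leq t\leq\varphi_i(b)=\lan h_i,\wt b\ran$, which
gives the other inclusion.
\end{proof}

Note that
\begin{equation}\label{scale}
\Delta_\bfi(N\lm,N\beta)=N\Delta_\bfi(\lm,\beta)\qquad(N\geq1).
\end{equation}
So $N(\lm-\beta)$ is a weight of $V_w(N\lm)$ for some $N\geq1$ exactly when
the rational polytope $\Delta_\bfi(\lm,\beta)$ is non-empty. This condition
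can be tested in polynomial time by linear programming.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Positivity for Demazure Modules}

\subsection{Main theorems}
In this section the input consists of $A$, a reduced word $\bfi$, the labels
$\ovl\lm$ and the coefficients $m_i$ of $\beta=\sum_im_i\al_i$, with all
numbers in binary. The {\it weight problem} asks whether $\lm-\beta$ is a
weight of the $\frb$-module $V_w(\lm)$.

\begin{thm}\label{thm-two}
Suppose that every letter occurs at most twice in $\bfi$. If $N(\lm-\beta)$
is a weight of $V_w(N\lm)$ for some $N\geq1$, then $\lm-\beta$ is a weight of
$V_w(\lm)$. For such words the weight problem is in P.
\end{thm}

\begin{thm}\label{thm-three}
The weight problem is NP-complete. This holds even for the instances which
satisfy all of the following.
\begin{enumerate}
\item $A$ is simply-laced and nonsingular.
\item Every letter occurs at most three times in $\bfi$.
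\item $\ovl\lm\in\{0,1\}^I$, and the $m_i$ are written in unary.
\item $N(\lm-\beta)$ is a weight of $V_w(N\lm)$ for every $N\geq2$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm-two}}
By Proposition \ref{pro-wt} and \eqref{scale}, it suffices to show that a
non-empty $\Delta_\bfi(\lm,\beta)$ has an integer point. We use a rounding
argument which is standard in integer programming (cf.\ \cite{Ch}).

A point $t$ with $\sum_kt_k\al_{i_k}=\beta$ is determined by the numbers
$x_j$, where $j$ runs over the letters occurring twice and $x_j$ is the
coordinate at the first occurrence of $j$. The conditions $t_k\geq0$ mean
$0\leq x_j\leq m_j$. Put
\[
X_{k,j}=\sum_{l\leq k,\ i_l=j}t_l .
\]
As a function of $x$, this is one of $0$, $x_j$, $m_j$. With $i=i_k$, the upper
bound in \eqref{ineq} reads
\begin{equation}\label{cumul}
X_{k,i}+X_{k-1,i}\leq\lm_i+\sum_{j\ne i}|a_{ij}|\,X_{k,j}.
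\end{equation}
The left side is one of $x_i$, $x_i+m_i$, $m_i$. The right side is an integer
plus a combination of the $x_j$ with non-negative integer coefficients.
Replace every $x_j$ by $\lceil x_j\rceil$. The bounds $0\leq x_j\leq m_j$
survive. The left side of \eqref{cumul} is replaced by its ceiling, and the
right side by an integer which is at least its former value. Hence
\eqref{cumul} survives too, and we obtain an integer point.\qed

\subsection{Proof of Theorem \ref{thm-three}}
An integer point of $\Delta_\bfi(\lm,\beta)$ satisfies
$0\leq t_k\leq m_{i_k}$. So the weight problem is in NP by Proposition
\ref{pro-wt}. For the hardness we encode integer programs.

Let $M=(M_{jv})$ be a matrix of non-negative integers, with rows indexed by a
finite set $R$ and columns by a finite set $X$, and with no zero column. Let
$p,q\in\Z^R$ satisfy
\begin{equation}\label{pq}
1\leq p_j\leq q_j<\sum_vM_{jv}\qquad(j\in R).
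\end{equation}
Take two copies $R^\pm=\{j^\pm\mid j\in R\}$ of $R$, and put
$I=X\sqcup R^+\sqcup R^-$. Let $A$ be the symmetric Cartan matrix with
$a_{v,j^+}=a_{v,j^-}=-M_{jv}$ and with no other pairs joined. Let $\bfi$ be the
word with the five blocks
\begin{equation}\label{word}
X,\quad R^+,\quad X,\quad R^-,\quad X,
\end{equation}
where each block lists its elements once, in any order. The letters in one
block are pairwise not joined. Put $\lm=\sum_{v\in X}\Lm_v$, and define
$\beta=\sum_im_i\al_i$ by
\[
m_{j^+}=p_j,\qquad m_v=1+\sum_jM_{jv}p_j,\qquad
m_{j^-}=\sum_vM_{jv}m_v-q_j .
\]
We have $m_v\geq2$. By \eqref{pq} we also have
$m_{j^-}\geq1+\sum_vM_{jv}(m_v-1)$. So $\beta\in Q_+$, and $m_{j^-}\geq m_v$
whenever $M_{jv}>0$. Since $M$ has no zero column, it follows that
\begin{equation}\label{room}
\sum_jM_{jv}m_{j^-}\geq m_v\qquad(v\in X).
\end{equation}

\begin{lem}
The word \eqref{word} is reduced.
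\end{lem}

\begin{proof}
It suffices to check that
$\lan h_{i_k},s_{i_{k-1}}\cdots s_{i_1}\rho\ran>0$ for all $k$. On the first
block these numbers are $1$. On the next three blocks they are
\[
r_j=1+\sum_vM_{jv}\geq2,\qquad r'_v=-1+\sum_jM_{jv}r_j\geq1,\qquad
r''_j=1+\sum_vM_{jv}(1+r'_v).
\]
On the last block they are $-r'_v+\sum_jM_{jv}r''_j$. This is positive,
because $r''_j>r'_v$ whenever $M_{jv}>0$.
\end{proof}

\begin{pro}\label{pro-ip}
Let $N\geq1$. Then $N(\lm-\beta)$ is a weight of $V_w(N\lm)$ if and only if
there is $x\in\Z^X$ such that
\begin{equation}\label{ip}
0\leq x_v\leq N\quad(v\in X),\qquad Np_j\leq(Mx)_j\leq Nq_j\quad(j\in R).
\end{equation}
\end{pro}

\begin{proof}
We describe $\Delta_\bfi(N\lm,N\beta)$. The letters $j^\pm$ occur once, so
their coordinates must be $Nm_{j^\pm}$. Let $x_v,y_v,z_v$ be the coordinates
at the three occurrences of $v$. They are non-negative and satisfy
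$x_v+y_v+z_v=Nm_v$. The upper bounds in \eqref{ineq} for the five blocks are
\begin{align}
x_v&\leq N,\label{b1}\\
Np_j&\leq(Mx)_j,\label{b2}\\
y_v&\leq Nm_v-2x_v,\label{b3}\\
Nm_{j^-}&\leq\sum_vM_{jv}(x_v+y_v),\label{b4}\\
z_v&\leq Nm_v-2(x_v+y_v)+N\sum_jM_{jv}m_{j^-}.\label{b5}
\end{align}
Suppose that there is an integer point. By \eqref{b3} and \eqref{b4},
\[
Nm_{j^-}\leq N\sum_vM_{jv}m_v-(Mx)_j ,
\]
that is, $(Mx)_j\leq Nq_j$. With \eqref{b1} and \eqref{b2} this gives
\eqref{ip}.

Conversely, let $x$ satisfy \eqref{ip}. Put $y_v=Nm_v-2x_v$ and $z_v=x_v$.
Then $x_v+y_v+z_v=Nm_v$, and $y_v\geq0$ because $m_v\geq2$. The inequalities
\eqref{b1}--\eqref{b3} are clear, and \eqref{b4} is equivalent to
$(Mx)_j\leq Nq_j$. The right side of \eqref{b5} equals
\[
2x_v+N\Big(\sum_jM_{jv}m_{j^-}-m_v\Big),
\]
which is at least $z_v$ by \eqref{room}. Now apply Proposition \ref{pro-wt}.
\end{proof}

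Given a triple system $(X,\cC)$, let $R=\cC$, let $M$ be its incidence matrix,
and put $p_j=1$, $q_j=2$. Then $A$ is simply-laced, (ii) holds, and the $m_i$
are $O(|\cC|)$, so (iii) can be met in polynomial time. For $N=1$ the
solutions of \eqref{ip} are exactly the splittings. For $N\geq2$ the constant
vector $x_v=\lfloor N/2\rfloor$ is a solution, since
$N\leq3\lfloor N/2\rfloor\leq2N$. This gives (iv).

It remains to make the Cartan matrix nonsingular. Attach a new pendant vertex
to every vertex of the diagram, and extend $\ovl\lm$ and $(m_i)$ by zero.
The word \eqref{word} stays reduced and the polytopes do not change. The new
simply-laced Cartan matrix has the determinant
\[
\det\begin{pmatrix}A&-{\bf1}\\-{\bf1}&2\cdot{\bf1}\end{pmatrix}
=\det(2A-{\bf1}),
\]
where ${\bf1}$ is the identity matrix. This is an odd integer, so (i) holds.
By Theorem \ref{thm-split}, the proof of Theorem \ref{thm-three} is
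complete.\qed

\begin{ex}
Let $M=(k)$ with $k\geq2$, and $p=q=1$. The Cartan matrix has size three.
Writing $0,+,-$ for its indices, we have $a_{0,\pm}=a_{\pm,0}=-k$ and
\[
w=s_0s_-s_0s_+s_0,\qquad \beta=(k+1)\al_0+\al_++(k^2+k-1)\al_-.
\]
By Proposition \ref{pro-ip}, $N(\Lm_0-\beta)$ is a weight of $V_w(N\Lm_0)$ if
and only if $k$ divides $N$.
\end{ex}

\subsection{Refined Littlewood--Richardson coefficients}
For $\lm,\mu,\nu\in P_+$ and $w\in W$ put
\[
c_{\lm\mu}^\nu(w)=\#\{b\in B_w(\mu)\mid\wt b=\nu-\lm,\
\varepsilon_i(b)\leq\lm_i\text{ for all }i\in I\}.
\]
With $B(\mu)$ in place of $B_w(\mu)$, this is the crystal rule for
$c_{\lm\mu}^\nu$. For the relation of these numbers to the decomposition of
Kostant--Kumar modules, see \cite{GRV,KRV}.

\begin{cor}
Given a nonsingular simply-laced Cartan matrix, a reduced word for $w$, and
$\ovl\lm,\ovl\mu,\ovl\nu$ in unary, it is NP-hard to decide whether
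$c_{\lm\mu}^\nu(w)>0$.
\end{cor}

\begin{proof}
Take an instance as in Theorem \ref{thm-three}, and write $\mu$ for its
highest weight. Put $m=\max_im_i$, $\lm=2m\rho$ and $\nu=\lm+\mu-\beta$. Since
$\lan h_i,\beta\ran\leq2m_i$, the weight $\nu$ is dominant. An element
$b\in B(\mu)$ of weight $\mu-\beta$ satisfies
$\varepsilon_i(b)\leq m_i\leq\lm_i$. Therefore
\[
c_{\lm\mu}^\nu(w)=\dim V_w(\mu)_{\mu-\beta},
\]
and the assertion follows from Theorem \ref{thm-three}.
\end{proof}

\end{document}
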